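# Online learning in censored auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An advertising auction often tells a participant what any higher price would have earned, but not what a lower one would have earned. We study adversarial contextual learning under this one-sided feedback in two setups: semi-Lipschitz losses, which cover first-price bidding and reserve pricing, and Lipschitz losses. In both, and for every class of policies, we show that the minimax regret is that of the full information game up to logarithmic factors. For Lipschitz policies on $[0,1]^d$, we obtain efficient strategies with regret $\Theta(T^{d/(d+1)})$ in the first setup when $d\ge2$ and $\Theta(T^{(d-1)/d})$ in the second when $d\ge3$. In lower dimensions the regret is $\tilde\Theta(\sqrt T)$. This closes both gaps left for one-sided feedback by Cesa-Bianchi, Gaillard, Gentile and Gerchinovitz in 2017. It also gives $\tilde O(\sqrt T)$ regret against Lipschitz bidding policies in adversarial first-price auctions where only the winning bid is announced.

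**Key words:** First-price auctions, Reserve prices, Censored feedback, Chaining, Minimax regret.

## 1. Introduction

Both sides of an ad exchange set prices from data. The seller in a second-price auction chooses a reserve price, and the bidder in a first-price auction chooses how far to shade her value. A good price depends on the impression being sold, so the natural benchmark is the best *policy*, or map from contexts to prices, in a large class. The data, however, are censored by the prices themselves. A high reserve hides the second bid, and a winning bid hides the competition.

Cesa-Bianchi, Gaillard, Gentile and Gerchinovitz [CGGG17] formalized this as learning with *one-sided feedback*: playing $y\in[0,1]$ reveals the loss of every $y'\ge y$. Against Lipschitz policies on $[0,1]^d$, they proved a regret bound $\tilde O(T^{(d+1)/(d+2)})$ for reserve prices. For Lipschitz losses and $d\ge 2$ they proved $\tilde O(T^{(d-1/3)/(d+2/3)})$, whereas the full information rate is $T^{(d-1)/d}$ [HM07, RST15]. Neither bound came with a matching lower bound. We know of no later improvement, and the second is still the rate listed for this model in [EG26, Table 1].

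A similar gap exists on the bidder's side. In first-price auctions, regret $\tilde O(\sqrt T)$ is attainable from winning bids alone if the competing bids are i.i.d. [HZW20]. It is also attainable against arbitrary competing bids, with Lipschitz policies as the benchmark, if those bids are always disclosed [HZF+20]. When the bids are both arbitrary and censored, exponential weights on a single cover of the policy class gives $\tilde O(T^{2/3})$, and we know of no better bound.

In this paper we determine all of these rates, and we show more generally that censoring costs only logarithmic factors for any policy class. Our starting point is the ExpTree strategy of Weed, Perchet and Rigollet [WPR15], designed for a bidder who learns her own value in Vickrey auctions. It treats a continuum of bids as the two sides of a threshold, and divides each observation by the probability of winning or of losing, rather than by the probability of the bid placed (see also [FPS18]). We write each loss as a mixture of such threshold problems and use this estimate for each of them. The whole sampling problem then reduces to choosing one probability per threshold. Our main step, Lemma 2, shows that a small shift of this probability pays for the variance of the estimate at all scales of a chaining tree at once. Our lower bounds also follow the staged construction of [WPR15].

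Several other ingredients are borrowed. We aggregate policies by nested exponential weights [MMRZ22], which were recently applied to two-point feedback in [ERC+26, EG26]. Loss increments were estimated from censored data in [LMN17], and semi-Lipschitz losses were chained under full information in [HZF+20]. Changing the sampling distribution to offset the variance of an estimate is the principle behind [AAGO06, LS20, ZZLM26], where it is applied at a single scale.

## 2. Sequential auctions with one-sided feedback

Fix a horizon $T\ge2$, a set $\mathcal X$ of contexts and a nonempty class $\mathcal F$ of policies $f:\mathcal X\to[0,1]$. An oblivious adversary selects contexts $x_t\in\mathcal X$ and losses $\ell_t:[0,1]\to[0,1]$ for $t\in[T]=\{1,\dots,T\}$. At round $t$, the learner sees $x_t$, plays $Y_t\in[0,1]$ and observes $\ell_t$ on $[Y_t,1]$. Her regret is
$$
R_T=\mathbb E\sum_{t=1}^T\ell_t(Y_t)-\inf_{f\in\mathcal F}\sum_{t=1}^T\ell_t(f(x_t)).
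$$

The two *semi-Lipschitz* families of losses are
$$
\begin{aligned}
\mathcal L_+&=\{\ell:\ \ell(y')\le \ell(y)+(y'-y)\ \text{ for all } y\le y'\},\\
\mathcal L_-&=\{\ell:\ \ell(y)\le \ell(y')+(y'-y)\ \text{ for all } y\le y'\}.
\end{aligned}
$$
Their intersection $\mathcal L_0$ consists of the 1-Lipschitz losses. Under one-sided feedback, $\mathcal L_+$ and $\mathcal L_-$ are not symmetric. A small move towards more informative actions is always cheap in $\mathcal L_-$, but it may cost a constant in $\mathcal L_+$.

Consider a bidder with known value $v_t\in[0,1]$ in a first-price auction whose highest competing bid is $m_t$. We interpret action $y$ as the bid $y\wedge v_t=\min(y,v_t)$, which can only strengthen the benchmark. The loss is
$$
\ell_t(y)=1-(v_t-y)_+\mathbb 1\{y\ge m_t\},
$$
and it belongs to $\mathcal L_+$. Suppose that only the winning bid is announced. A losing bidder then learns $m_t$, and a winning bidder knows that every higher bid would also have won. In both cases she knows $\ell_t$ on $[Y_t,1]$. The benchmark of [HZF+20] corresponds to $x_t=v_t$ and 1-Lipschitz policies.

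Consider next a seller who sets the reserve $y$ in a second-price auction with top bids $b_t(1)\ge b_t(2)$ in $[0,1]$. Her loss is
$$
\ell_t(y)=1-\max\{y,b_t(2)\}\mathbb 1\{y\le b_t(1)\},
$$
and it belongs to $\mathcal L_-$. As in [CGGG17], she observes her revenue and $b_t(1)$, which determine $\ell_t$ on $[Y_t,1]$.

We measure the size of $\mathcal F$ as in [RST15].

**Definition 1.** The *sequential fat-shattering dimension* $D(\delta)$ of $\mathcal F$ is the supremum of the integers $D\ge 0$ with the following property. There are contexts $x(\xi_{<j})$ and numbers $s(\xi_{<j})$, indexed by the prefixes $\xi_{<j}=(\xi_1,\dots,\xi_{j-1})$, such that every $\xi\in\{\pm1\}^D$ admits $f_\xi\in\mathcal F$ with
$$
\xi_j\big(f_\xi(x(\xi_{<j}))-s(\xi_{<j})\big)\ge\delta/2\qquad\text{for all } j\in[D].
$$

The semi-Lipschitz and Lipschitz setups will be governed respectively by
$$
\Psi_T=\sup_{0<\delta\le1}\Big(\delta T\wedge\sqrt{\delta\,T D(\delta)}\Big),\qquad
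\Lambda_T=\sup_{0<\delta\le1}\Big(\delta T\wedge\delta\sqrt{T D(\delta)}\Big).
$$
Throughout, $C$ is a universal constant and $C_d$ depends only on $d$. We write $\psi(r)=r\log(e/r)$ for $r\in(0,1]$.

## 3. The semi-Lipschitz setup

Fix $\sigma\in\{+1,-1\}$ and assume that all losses belong to $\mathcal L_\sigma$. For an integer $K\ge1$, put $\varepsilon=2^{-K}$ and $\delta_k=2^{2-k}$.

Our strategy, ExpChain, runs on a *tree of experts*. All leaves have depth $K$, and a node of depth $k-1$ has at most $e^{h_k}$ children. Let $I$ be the set of leaves. We identify a node $u$ with the set of leaves below it and write $|u|$ for its depth. At round $t$, each leaf $i$ recommends an action $a_t(i)\in\{0,\varepsilon,\dots,1\}$ determined by $x_1,\dots,x_t$. We require two properties.

* **(T1)** Two leaves below the same node of depth $k-1$ always recommend actions at most $\delta_k$ apart.
* **(T2)** For all $f\in\mathcal F$ and $x_1,\dots,x_T$, some leaf $i$ satisfies $0\le\sigma(a_t(i)-f(x_t))\le2\varepsilon$ for all $t$.

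Such trees are constructed in Section 3.2.

Fix learning rates $0<\eta_1\le\dots\le\eta_K$. For $L\in\mathbb R^I$, set $\Phi_i(L)=L(i)$ at each leaf. At a node $u$ of depth $k-1$ with set of children $\mathrm{ch}(u)$, set
$$
\Phi_u(L)=-\frac1{\eta_k}\log\Big(\frac1{\#\mathrm{ch}(u)}\sum_{w\in \mathrm{ch}(u)}e^{-\eta_k\Phi_w(L)}\Big).
$$
Write $\Phi$ for the value at the root. By induction, each $\Phi_u$ is concave and nondecreasing, and $\Phi_u(L+c)=\Phi_u(L)+c$ for constants $c$. Moreover,
$$
\Phi(0)=0,\qquad \Phi(L)\le L(i)+\sum_{k=1}^K\frac{h_k}{\eta_k}\quad\text{for all } i\in I. \tag{1}
$$
Consider the walk that starts at the root and moves from $u$ to a child $w$ with probability $p(w\mid u)\propto e^{-\eta_{|w|}\Phi_w(L)}$. Let $p_L$ be the law of the leaf that it reaches. This law has full support.

We now decompose the loss. For each threshold $\theta\in M=\{\varepsilon,2\varepsilon,\dots,1\}$, let
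$$
\mu_t(\theta)=\varepsilon+\sigma\big(\ell_t(\theta-\varepsilon)-\ell_t(\theta)\big).
$$
These numbers are nonnegative because $\ell_t\in\mathcal L_\sigma$, and their sum is at most $2$. For $y$ on the grid, telescoping gives
$$
\bar\ell_t(y):=\sigma y+\sigma\sum_{\theta\in M}\mu_t(\theta)\mathbb 1\{y<\theta\}=\ell_t(y)-\ell_t(1)+\sigma .
$$
Thus $\bar\ell_t$ and $\ell_t$ differ by a constant. The weight $\mu_t(\theta)$ is observed whenever $Y_t<\theta$, that is, whenever $Y_t$ would lose against a bid of $\theta$. As in ExpTree, we divide by the probability $q_t(\theta)$ of this outcome:
$$
\hat\ell_t(y)=\sigma y+\sigma\sum_{\theta\in M:\ \theta>Y_t}\frac{\mu_t(\theta)}{q_t(\theta)}\,\mathbb 1\{y<\theta\}. \tag{2}
$$

To choose $q_t$, assume that $\eta_K\le1$ and define
$$
\varphi_k(x)=\int_0^x\frac{\eta_k}{\max(r,\eta_k)}\,dr .
$$
Then $\varphi_k(x)\le x$, with equality on $[0,\eta_k]$, and $\varphi_k(1)=\psi(\eta_k)$. Given a law $p_t$ on the leaves, let $F_t(y)=p_t\{i:a_t(i)<y\}$ for $y\in\mathbb R$, and let
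$$
\tau_t(\theta)=\sum_{k=1}^K\Big[\varphi_k\big(F_t(\theta+\delta_k)\big)-\varphi_k\big(F_t(\theta-\delta_k)\big)\Big].
$$
We shift $F_t$ by $\tau_t$ and restore monotonicity. With $\theta,\theta'$ ranging over $M$, set
$$
q_t(\theta)=\begin{cases}\max\big\{0,\ \max_{\theta'\le\theta}\,[F_t(\theta')-\tau_t(\theta')]\big\}&\text{if }\sigma=+1,\\[3pt] \min\big\{1,\ \min_{\theta'\ge\theta}\,[F_t(\theta')+\tau_t(\theta')]\big\}&\text{if }\sigma=-1.\end{cases} \tag{3}
$$
This is a nondecreasing map from $M$ to $[0,1]$, so it defines a law on the grid.

> **Algorithm 1: ExpChain**
>
> **Input:** a tree of experts, a sign $\sigma$, rates $\eta_1,\dots,\eta_K$, and $L_1=0$.
>
> **For** $t=1,\dots,T$:
> 1. Observe $x_t$. Compute $p_t=p_{L_t}$, and then $q_t$ by (3).
> 2. Play $Y_t\in\{0,\varepsilon,\dots,1\}$, drawn so that $\mathbb P(Y_t<\theta)=q_t(\theta)$ for all $\theta\in M$.
> 3. Compute (2) and set $L_{t+1}(i)=L_t(i)+\frac13\hat\ell_t(a_t(i))$ for all $i\in I$.

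### 3.1. Regret bound

**Theorem 1.** *Assume that the losses belong to $\mathcal L_\sigma$, that (T1) and (T2) hold, and that $0<\eta_1\le\dots\le\eta_K\le1$. Then ExpChain satisfies*
$$
R_T\le 3\sum_{k=1}^K\Big(\frac{h_k}{\eta_k}+T\delta_k\psi(\eta_k)\Big)+2\varepsilon T .
$$

The gain over a single cover is the factor $\delta_k$, which appears even though nearby actions may have very different losses.

The proof uses two lemmas. In both, $L$ is fixed, $p=p_L$, and $\Delta_u(z)=\Phi_u(L+z)-\Phi_u(L)$. We write $\Delta$ for the value at the root. It is concave and nondecreasing, with $\Delta(0)=0$. Let $g_k(x)=(1-e^{-\eta_kx})/\eta_k$ and $g_0(x)=x$. A *cut* is a family of nodes that partitions $I$.

**Lemma 1.** *Let $0<\eta_1\le\dots\le\eta_K$. If $z\in\mathbb R^I$ takes a constant value $z(u)$ on each node $u$ of a cut $\mathcal C$, then*
$$
\Delta(z)\ge\sum_{u\in\mathcal C}p(u)\,g_{|u|}(z(u)).
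$$

*Proof.* Put $\eta_0=0$. Since $g_k(x)=\int_0^xe^{-\eta_kr}dr$, we have $g_{k-1}(x)\ge g_k(x)$ for $x$ of either sign. At a node $u$ of depth $k-1$, the definition of $\Phi_u$ gives $e^{-\eta_k\Delta_u(z)}=\sum_wp(w\mid u)e^{-\eta_k\Delta_w(z)}$. Hence
$$
g_{k-1}(\Delta_u(z))\ge g_k(\Delta_u(z))=\sum_{w\in\mathrm{ch}(u)}p(w\mid u)\,g_k(\Delta_w(z)).
$$
Iterate from the root down to $\mathcal C$, where $\Delta_u(z)=z(u)$. $\square$

For $S\subset I$, let $A_k$ be the total mass of the nodes of depth $k$ that meet $S$, and let $B_k$ be the total mass of those contained in $S$. Then
$$
B_0\le\dots\le B_K=p(S)=A_K\le\dots\le A_0 .
$$
Define
$$
\beta_k=\varphi_k(A_{k-1})-\varphi_k(B_{k-1})\ge0,\qquad \beta(S)=\sum_{k=1}^K\beta_k .
$$
The quantity $\beta(S)$ measures the boundary of $S$ at all depths of the tree.

**Lemma 2.** *Let $0<\eta_1\le\dots\le\eta_K\le1$, $S\subset I$ and $q>0$.*

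*(i) If $q\le p(S)-\beta(S)$, then $\Delta(\mathbb 1_S/q)\ge1$.*

*(ii) If $q\ge 1\wedge(p(S)+\beta(S))$, then $\Delta(-\mathbb 1_S/q)\ge-1$.*

*Proof.* The definition of $\varphi_k$ gives, for $0\le x\le x'$,
$$
(x'-x)\frac{\eta_k}{c}\le\varphi_k(x')-\varphi_k(x)\qquad\text{whenever } c\ge\max(x',\eta_k). \tag{4}
$$

(i) If $S=I$, then $\Delta(\mathbb 1_S/q)=1/q\ge1$. Otherwise $B_0=0$. Take the cut formed by the first node of each root-to-leaf path on which $\mathbb 1_S$ is constant. Its nodes of depth $k$ that lie in $S$ have total mass $B_k-B_{k-1}$. Lemma 1 and the inequality $1-e^{-x}\ge x/(1+x)$ for $x\ge0$ give
$$
\Delta(\mathbb 1_S/q)\ge Z:=\sum_{k=1}^K\frac{B_k-B_{k-1}}{q+\eta_k}.
$$
Suppose that $Z<1$. As the rates are nondecreasing, the first $k$ terms of $Z$ sum to at least $B_k/(q+\eta_k)$. Thus $q+\eta_k\ge\max(B_k,\eta_k)$ for every $k$. By (4) and $B_k\le A_{k-1}$,
$$
q>qZ=p(S)-\sum_{k=1}^K(B_k-B_{k-1})\frac{\eta_k}{q+\eta_k}\ge p(S)-\beta(S).
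$$
This contradicts the hypothesis, so $Z\ge1$.

(ii) The claim follows from monotonicity if $q\ge1$, and it is trivial if $S$ is empty. We may therefore assume that $p(S)+\beta(S)\le q<1$, $A_0=1$ and $B_0=0$.

Let $j$ be the largest index in $[K]$ such that $\eta_j\le A_{j-1}$. It exists because $\eta_1\le1$. If $j<K$, then $A_j<\eta_{j+1}$, so $\beta_{j+1}=A_j-B_j\ge A_j-p(S)$. If $j=K$, then $A_j=p(S)$. In both cases,
$$
q\ge A_j+\sum_{k=1}^j\beta_k. \tag{5}
$$
Since $\varphi_j(B_{j-1})\le A_j$, this also gives $q\ge\varphi_j(A_{j-1})\ge\eta_j$.

Let $S'\supset S$ be the union of the nodes of depth $j$ that meet $S$. Form a cut by stopping each path at its first node contained in $S$, or at depth $j$ if it has not stopped earlier. Then $\mathbb 1_{S'}$ is constant on each node of the cut. Put $E_k=B_k$ for $k<j$ and $E_j=A_j$. The nodes of the cut that have depth $k$ and lie in $S'$ have total mass $E_k-E_{k-1}$.

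For $k\le j$ we have $\eta_k/q\le1$. The bound $e^x\le1+x+x^2$ on $[0,1]$ therefore gives $g_k(-1/q)\ge-(1+\eta_k/q)/q$. By monotonicity and Lemma 1,
$$
-q\,\Delta(-\mathbb 1_S/q)\le-q\,\Delta(-\mathbb 1_{S'}/q)\le A_j+\sum_{k=1}^j(E_k-E_{k-1})\frac{\eta_k}{q}.
$$
For $k\le j$, we have $q\ge\max(E_k,\eta_k)$, $E_k\le A_{k-1}$ and $E_{k-1}=B_{k-1}$. By (4), the $k$th summand is at most $\beta_k$. By (5), the right side is at most $q$. $\square$

*Proof of Theorem 1.* Fix a round, condition on the past and drop the index $t$. Write $\langle p,z\rangle=\sum_ip(i)z(i)$ and $S_\theta=\{i:a(i)<\theta\}$, so that $p(S_\theta)=F(\theta)$.

We first treat one threshold. By (T1), every leaf of a node of depth $k-1$ that meets $S_\theta$ recommends less than $\theta+\delta_k$. Likewise, if $a(i)<\theta-\delta_k$, then the ancestor of $i$ at depth $k-1$ is contained in $S_\theta$. Thus $A_{k-1}\le F(\theta+\delta_k)$ and $B_{k-1}\ge F(\theta-\delta_k)$, which gives $\beta(S_\theta)\le\tau(\theta)$. We claim that
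$$
\Delta\big(\sigma\mathbb 1_{S_\theta}/q(\theta)\big)\ge\sigma\qquad\text{whenever } q(\theta)>0. \tag{6}
$$
Indeed, let $\theta'$ attain the inner extremum in (3). Lemma 2 gives $\Delta(\sigma\mathbb 1_{S_{\theta'}}/q(\theta))\ge\sigma$. For either sign, $\sigma\mathbb 1_{S_\theta}\ge\sigma\mathbb 1_{S_{\theta'}}$, so (6) follows from monotonicity.

Next we treat the linear part of (2). Let $u$ have depth $k-1$. For each child $w$, the number $\Delta_w(\sigma a)$ lies between the minimum and the maximum of $\sigma a$ on $u$, and these differ by at most $\delta_k$. Hoeffding's lemma gives $\Delta_u(\sigma a)\ge\sum_wp(w\mid u)\Delta_w(\sigma a)-\eta_k\delta_k^2/8$. Iterating,
$$
\Delta(\sigma a)\ge\sigma\langle p,a\rangle-\frac18\sum_{k=1}^K\eta_k\delta_k^2. \tag{7}
$$

The update $\hat\ell(a)/3$ is a convex combination of three kinds of vectors: $\sigma a$ with weight $1/3$, the vectors $\sigma\mathbb 1_{S_\theta}/q(\theta)$ for $\theta>Y$ with weights $\mu(\theta)/3$, and $0$. Almost surely, $q(\theta)>0$ for all $\theta>Y$. Concavity, (6) and (7) yield
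$$
\begin{aligned}
3\Delta\big(\hat\ell(a)/3\big)&\ge\sigma\langle p,a\rangle+\sigma\sum_{\theta>Y}\mu(\theta)-\frac18\sum_k\eta_k\delta_k^2\\
&=\bar\ell(Y)-\sigma\big(Y-\langle p,a\rangle\big)-\frac18\sum_k\eta_k\delta_k^2 .
\end{aligned} \tag{8}
$$

It remains to bound the displacement of the mean action. Since $F$ is nondecreasing and $\tau\ge0$, definition (3) places $q(\theta)$ between $F(\theta)$ and $F(\theta)-\sigma\tau(\theta)$. On the grid, $y=1-\varepsilon\sum_{\theta\in M}\mathbb 1\{y<\theta\}$. Therefore
$$
\big|\mathbb EY-\langle p,a\rangle\big|\le\varepsilon\sum_{\theta\in M}\tau(\theta)\le2\sum_{k=1}^K\delta_k\psi(\eta_k).
$$
For the last step, extend the sum to all $\theta\in\varepsilon\mathbb Z$. The contribution of level $k$ then telescopes to $(2\delta_k/\varepsilon)\varphi_k(1)$.

Since $\delta_k\le2$ and $\eta_k\le\psi(\eta_k)$, taking expectations in (8) and summing over rounds gives
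$$
\mathbb E\sum_{t=1}^T\bar\ell_t(Y_t)\le3\,\mathbb E\,\Phi(L_{T+1})+3T\sum_{k=1}^K\delta_k\psi(\eta_k). \tag{9}
$$

Finally, $\mathbb E\,\hat\ell_t(a_t(i))\le\bar\ell_t(a_t(i))$ for every leaf $i$. To see this, note that thresholds with $q_t(\theta)>0$ are estimated without bias, and the others are omitted. If $\sigma=+1$, the omitted terms are nonnegative. If $\sigma=-1$, then $q_t(\theta)=0$ forces $F_t(\theta)=0$, so no leaf recommends less than $\theta$ and the omitted terms vanish.

Given $f\in\mathcal F$, let $i$ be the leaf provided by (T2). As $\ell_t\in\mathcal L_\sigma$, we have $\ell_t(a_t(i))\le\ell_t(f(x_t))+2\varepsilon$. Applying (1) with this leaf in (9) completes the proof. $\square$

### 3.2. Policy classes

Both of our trees are built in the same way. At each round, a node of depth $k\ge1$ specifies a number $\alpha_k\in2^{-k}\mathbb Z$. Along every path, $\alpha_0=1/2$ and $|\alpha_k-\alpha_{k-1}|\le2^{-k}$. A leaf recommends the projection of $\alpha_K+\sigma\varepsilon$ onto $[0,1]$. Property (T1) holds because $2\sum_{j\ge k}2^{-j}=\delta_k$. Property (T2) holds provided that, for each $f$ and each sequence of contexts, some leaf has $|\alpha_K-f(x_t)|\le\varepsilon$ at every round.

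We begin with arbitrary classes. The first part of the next proof is the expert construction of [BPS09, RST15].

**Lemma 3.** *If $D(2^{-K})<\infty$, there is a tree satisfying (T1) and (T2) with $h_k=D(2^{-k})\log(1+2^kT)$.*

*Proof.* Fix $k\in[K]$ and let $\delta=2^{-k}$. For a nonempty class $V\subset\mathcal F$, a context $x$ and $r\in[2^k]$, let
$$
J_r=[(r-1)\delta,r\delta],\qquad V_r=\{f\in V:f(x)\in J_r\}.
$$
Call $r$ *full* if $V_r$ is nonempty and has the same dimension as $V$ at scale $\delta$. Two full indices differ by at most one. Otherwise their intervals would be $\delta$ apart, and joining the two shattered trees under the root $x$ would increase the dimension of $V$. Hence some multiple $c(V,x)$ of $\delta$ is within $\delta$ of every point of every full interval. Set $c(\emptyset,x)=0$.

A *forecaster* is specified by a list of at most $D(\delta)$ pairs $(t,r)$ with distinct rounds $t$. It starts with $V=\mathcal F$. At a listed round it predicts $r\delta$ and replaces $V$ by $V_r$. At any other round it predicts $c(V,x_t)$. There are at most $e^{h_k}$ forecasters.

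Given $f$ and $x_1,\dots,x_T$, choose at each round an interval containing $f(x_t)$, and list it if its index is not full. Then $f$ stays in $V$, and the dimension of $V$ drops at each listed round. The list therefore has length at most $D(\delta)$, and this forecaster is always within $\delta$ of $f(x_t)$.

Let a node of depth $k$ be a choice of one forecaster at each of the scales $2^{-1},\dots,2^{-k}$. Let $\alpha_k$ be the projection of the $k$th prediction onto $[\alpha_{k-1}-2^{-k},\alpha_{k-1}+2^{-k}]$. Consider the path that chooses, at every scale, the forecaster built for $f$. If $|\alpha_{k-1}-f(x_t)|\le2^{1-k}$, this interval meets $[f(x_t)-2^{-k},f(x_t)+2^{-k}]$. The latter contains the prediction, and so it contains the projection too. By induction, $|\alpha_K-f(x_t)|\le\varepsilon$. $\square$

**Theorem 2.** *For every class $\mathcal F$ and either sign $\sigma$, there is a strategy such that $R_T\le C(1+\Psi_T)\log^2T$ for all losses in $\mathcal L_\sigma$.*

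*Proof.* Let $\rho=\max(\Psi_T,1)$. The claim is trivial if $\rho\ge T/2$. Otherwise, let $K\ge1$ be the largest integer with $2^{-K}T>\rho$. Then $2^K<T$ and $\varepsilon T\le2\rho$.

For $k\le K$ we have $2^{-k}T>\rho$, so the definition of $\Psi_T$ forces $D(2^{-k})\le2^k\rho^2/T$. Lemma 3 gives a tree with $h_k\le3\cdot2^k\rho^2(\log T)/T$. With $\eta_k=2^{k-K}$,
$$
\frac{h_k}{\eta_k}\le3\rho\log T,\qquad T\delta_k\psi(\eta_k)=4\varepsilon T\big(1+(K-k)\log2\big)\le8\rho K .
$$
The claim follows from Theorem 1. $\square$

The functions $f_\xi$ in Definition 1 are pairwise $\delta$-separated in the supremum norm. A class with metric entropy $\tilde O(\delta^{-d})$ in this norm, where $d\ge1$, therefore has $D(\delta)=\tilde O(\delta^{-d})$ and regret $\tilde O(T^{d/(d+1)})$. This covers Lipschitz policies on the general $d$-dimensional metric spaces of [CGGG17].

On the cube we can do better, and do so efficiently. Let $\mathrm{Lip}_d$ be the class of functions $[0,1]^d\to[0,1]$ that are 1-Lipschitz for the supremum norm. We use a dyadic expansion, as do [GG15, CGGG17, HZF+20, EG26].

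**Theorem 3.** *For $\mathcal F=\mathrm{Lip}_d$ and losses in $\mathcal L_\sigma$, ExpChain can be tuned so that*
$$
R_T\le\begin{cases}C\sqrt T\log^{3/2}T&\text{if } d=1,\\ C_d\,T^{d/(d+1)}&\text{if } d\ge2.\end{cases}
$$
*It uses at most $C_dT^{1/(d+1)}\log T$ operations on real numbers per round.*

*Proof.* Let $\mathcal Q_k$ be the dyadic partition of $[0,1]^d$ into cubes of side $2^{-k}$, and let $Q_k(x)$ be the cube containing $x$. A node of depth $k$ is a sequence of maps $c_j:\mathcal Q_j\to\{-1,0,1\}$ for $j\in[k]$. It specifies
$$
\alpha_k(x)=\frac12+\sum_{j=1}^k2^{-j}c_j(Q_j(x)).
$$
Thus $h_k=2^{kd}\log3$.

Let $f\in\mathrm{Lip}_d$, and suppose that $|f-\alpha_{k-1}|\le2^{1-k}$ everywhere. On a cube of $\mathcal Q_k$, the range of $2^k(f-\alpha_{k-1})$ has diameter at most $1$ and lies in $[-2,2]$. It is therefore contained in $[-2,0]$, $[-1,1]$ or $[0,2]$. Some choice of $c_k$ then gives $|f-\alpha_k|\le2^{-k}$, and (T2) follows by induction.

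Take $K=\lceil(\log_2T)/(d+1)\rceil$. Write $j=K-k$ and set $\eta_k=\kappa2^{-j(d+1)/2}$, where $\kappa=K^{-1/2}$ if $d=1$ and $\kappa=1$ otherwise. Then
$$
\frac{h_k}{\eta_k}+T\delta_k\psi(\eta_k)=2^{-j(d-1)/2}\Big(\frac{2^{Kd}\log3}{\kappa}+4\kappa\,\varepsilon T\log\frac e{\eta_k}\Big).
$$
If $d\ge2$, the geometric factor makes the sum over $j$ at most $C_dT^{d/(d+1)}$. If $d=1$, each of the $K$ terms is at most $C\sqrt{KT}$. Theorem 1 gives the regret bounds.

For the implementation, note that $\alpha_k$ has at most $2^{k+1}$ possible values. For $Q\in\mathcal Q_K$, let $W(Q,\alpha)$ be one third of the estimated loss of the action given by $\alpha_K=\alpha$, summed over the past rounds with context in $Q$. For $Q\in\mathcal Q_{k-1}$, let
$$
W(Q,\alpha)=-\frac1{\eta_k}\sum_{Q'\in\mathcal Q_k,\ Q'\subset Q}\log\Big(\frac13\sum_{c=-1}^1e^{-\eta_kW(Q',\,\alpha+c2^{-k})}\Big).
$$
The average over $c_k$ in the definition of $\Phi_u$ factorizes over cubes. Backward induction therefore gives $\Phi_u(L_t)=\sum_{Q\in\mathcal Q_k}W(Q,\alpha_k(Q))$ at every node $u$ of depth $k$.

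It follows that, under $p_t$, the sequence $\alpha_0(x_t),\dots,\alpha_K(x_t)$ is a Markov chain. At step $k$ it moves from $\alpha$ to $\alpha+c2^{-k}$ with probability proportional to $e^{-\eta_kW(Q_k(x_t),\alpha+c2^{-k})}$. One forward pass computes $F_t$ in $O(2^K)$ operations. Computing $q_t$ and $\hat\ell_t$ takes $O(K2^K)$ more.

The tables $W$ are initially zero and are stored only for visited cubes. A round affects only the cubes that contain $x_t$, and it changes one summand in each of their entries. The update thus takes $O(2^K)$ operations. $\square$

The case $d=1$, $\sigma=+1$ gives regret $O(\sqrt T\log^{3/2}T)$ in adversarial first-price auctions from winning bids alone. For comparison, the bound of [HZF+20] with all competing bids disclosed is $O(\sqrt T\log T)$.

### 3.3. Lower bound

The bounds above cannot be substantially improved, even if the whole loss is revealed and comes from an actual auction. As in [WPR15], we run a sequence of two-point testing problems, arranged so that one comparator is optimal in all of them.

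**Theorem 4.** *Consider any strategy, with full information feedback.*

*(i) If the policies take values in $[0,1/2]$, some sequence of first-price auctions with $v_t=1$ forces $R_T\ge\Psi_T/100$. If they take values in $[1/2,1]$, the same holds for reserve pricing.*

*(ii) For every $\mathcal F$ and either sign $\sigma$, some sequence of contexts and of losses in $\mathcal L_\sigma$ forces $R_T\ge\Psi_T/200$.*

*Proof.* We start with first-price auctions. Fix $\delta$ such that $D=D(\delta)\wedge T\ge1$, and take a shattered tree of depth $D$. Set
$$
n=\lfloor T/D\rfloor,\qquad \gamma=\tfrac15\big(\delta\wedge\sqrt{\delta/n}\big).
$$
Draw $\xi$ uniformly from $\{\pm1\}^D$. The game has $D$ stages of $n$ rounds. In any remaining rounds $m_t=1$, so that every bid earns zero.

In stage $j$ the context is $x(\xi_{<j})$. Let $s_\pm=s(\xi_{<j})\pm\delta/2$. Both points lie in $[0,1/2]$ because the tree is shattered. The competing bids in this stage are i.i.d. on $[0,1/2]$, with distribution function
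$$
G_{\xi_j}(b)=\begin{cases}\dfrac{1-\xi_j\gamma}{2(1-b\wedge s_-)}&\text{if }0\le b<s_+,\\[8pt] \dfrac1{2(1-b)}&\text{if }s_+\le b\le1/2.\end{cases}
$$
Let $P=1/(2(1-s_-))\le1$. The atom at $s_+$ has mass $P\delta/(1-s_+)+\xi_j\gamma P\ge P\delta/2$, so this is a valid distribution.

The expected utility of a bid $b$ is $(1-b)G_{\xi_j}(b)$. It equals $(1-\xi_j\gamma)/2$ on $[0,s_-]$ and is no larger on $(s_-,s_+)$. It equals $1/2$ on $[s_+,1/2]$ and is smaller beyond $1/2$. Hence $f_\xi$ bids optimally in every stage. Regard a bid $b\ge s_+$ as the guess $\xi_j=1$, and any other bid as the guess $\xi_j=-1$. A wrong guess costs at least $\gamma/2$ in expectation.

The two laws are proportional on $[0,s_-]$ and agree above $s_+$. Therefore
$$
\mathrm{KL}(G_{+1},G_{-1})\le\chi^2(G_{+1},G_{-1})\le\frac{(2\gamma P)^2}{P}+\frac{(2\gamma P)^2}{P\delta/2}\le\frac{12\gamma^2}\delta .
$$
Conditionally on $\xi_{<j}$ and on the earlier stages, $\xi_j$ is uniform. By Pinsker's inequality, the two laws of the observations within stage $j$ are at total variation distance at most $\sqrt{6n\gamma^2/\delta}<1/2$. Each guess is thus wrong with probability at least $1/4$. The regret, averaged over this random adversary, is at least
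$$
\frac{Dn\gamma}8\ge\frac{T\gamma}{16}\ge\frac1{80}\Big(\delta T\wedge\sqrt{\delta TD}\Big)=\frac1{80}\Big(\delta T\wedge\sqrt{\delta TD(\delta)}\Big).
$$
Choose $\delta$ that nearly attains $\Psi_T$, and then a realization of the adversary whose regret is at least the average. This proves the first claim. The substitution $y=1-b$ turns the utility into $y\mathbb 1\{y\le1-m_t\}$, which is the revenue of the reserve $y$ when $b_t(1)=1-m_t$ and $b_t(2)=0$. This proves (i).

For (ii) with $\sigma=+1$, apply (i) to the class $\{f/2:f\in\mathcal F\}$ and the strategy that bids $Y_t/2$. Halving the class reduces $\Psi_T$ by a factor of at most two, and $y\mapsto\ell_t(y/2)$ belongs to $\mathcal L_+$. Under full information, the case $\sigma=-1$ follows by the reflection $y\mapsto1-y$. $\square$

For $\delta\le1/2$, the cube contains at least $\delta^{-d}$ points at mutual distance at least $\delta$. Any assignment of the values $1/4\pm\delta/2$ to these points extends to a 1-Lipschitz function with values in $[0,1/2]$. This subclass of $\mathrm{Lip}_d$ and its reflection therefore satisfy
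$$
D(\delta)\ge\delta^{-d}. \tag{10}
$$
Taking $\delta=\frac12T^{-1/(d+1)}$ gives the lower bound $T^{d/(d+1)}/200$ for both auction problems. Theorem 3 is thus optimal up to a factor depending only on $d$ when $d\ge2$, and up to logarithmic factors when $d=1$.

## 4. The Lipschitz setup

Assume now that the losses belong to $\mathcal L_0$. Every threshold then has a small weight, $\mu_t(\theta)\le2\varepsilon$, and no shift is needed. We run ExpChain with $\sigma=+1$ and $q_t=F_t$, so that the learner follows a leaf drawn from $p_t$. We call this the *unshifted* strategy. Its learning rates may exceed one.

### 4.1. Regret bounds

**Theorem 5.** *Assume (T1) and (T2) with $\sigma=+1$. Let $r_k\in(0,1]$ and $\lambda_k>0$ satisfy $\sum_k\lambda_k\le1$, and suppose that the rates $\eta_k=\lambda_kr_k/\delta_k$ are nondecreasing. For losses in $\mathcal L_0$, the unshifted strategy satisfies*
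$$
R_T\le3\sum_{k=1}^K\delta_k\Big(\frac{h_k}{\lambda_kr_k}+T\psi(r_k)\Big)+2\varepsilon T .
$$

*Proof.* Fix a round, condition on the past and drop the index $t$. If $a(i)<\theta$, then $F(\theta)\ge p(i)>0$. Hence $\mathbb E\,\hat\ell(a(i))=\bar\ell(a(i))$ for every leaf.

Let $\bar a_k(i)$ be the largest action recommended below the ancestor of $i$ at depth $k$. Then $\bar a_0$ is constant, $\bar a_K=a$, and $0\le\bar a_{k-1}-\bar a_k\le\delta_k$. Define $z_k\in\mathbb R^I$ by
$$
3z_k=\delta_k+\hat\ell(\bar a_k)-\hat\ell(\bar a_{k-1})=\delta_k-(\bar a_{k-1}-\bar a_k)+\sum_{\bar a_k<\theta\le\bar a_{k-1}}\mu(\theta)\frac{\mathbb 1\{Y<\theta\}}{F(\theta)} .
$$
The vector $z_k$ is nonnegative and constant on nodes of depth $k$. The sum $\sum_kz_k$ differs from the update $\hat\ell(a)/3$ by a constant vector.

Let $P_k(i)=p\{i':\bar a_k(i')\le\bar a_k(i)\}$. Since $a\le\bar a_k$, every $\theta>\bar a_k(i)$ satisfies $F(\theta)\ge P_k(i)$. The weights $\mu(\theta)$ in the last display sum to at most $2\delta_k$. Thus
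$$
z_k(i)\le\frac{\delta_k}{P_k(i)},\qquad\mathbb E\,z_k(i)\le\delta_k. \tag{11}
$$

For $x\ge0$, we have $g_k(x)\ge x-x(1\wedge\eta_kx)$. Use concavity, then Lemma 1 with the cut at depth $k$, and then the first bound in (11):
$$
\Delta\Big(\sum_kz_k\Big)\ge\sum_k\lambda_k\Delta\Big(\frac{z_k}{\lambda_k}\Big)\ge\sum_k\langle p,z_k\rangle-\sum_k\Big\langle p,\ z_k\Big(1\wedge\frac{r_k}{P_k}\Big)\Big\rangle .
$$
By its definition, $P_k$ satisfies $p\{P_k\le x\}\le x$ for all $x\in[0,1]$. Consequently,
$$
\Big\langle p,\ 1\wedge\frac{r_k}{P_k}\Big\rangle\le\int_0^1\Big(1\wedge\frac{r_k}x\Big)dx=\psi(r_k).
$$
Restore the constant vector, take expectations and use the second bound in (11). This gives
$$
3\,\mathbb E\,\Delta\big(\hat\ell(a)/3\big)\ge\langle p,\bar\ell(a)\rangle-3\sum_k\delta_k\psi(r_k)=\mathbb E\,\bar\ell(Y)-3\sum_k\delta_k\psi(r_k).
$$
Summing over rounds yields (9) with $\psi(r_k)$ in place of $\psi(\eta_k)$. We conclude by (1) and (T2), as in Theorem 1. $\square$

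**Theorem 6.** *For losses in $\mathcal L_0$ and every class $\mathcal F$, there is a strategy with $R_T\le C(1+\Lambda_T)\log^3T$. For $\mathcal F=\mathrm{Lip}_d$, the unshifted strategy can be tuned so that*
$$
R_T\le\begin{cases}C\sqrt T\log^2T&\text{if } d\le2,\\ C_d\,T^{(d-1)/d}&\text{if } d\ge3,\end{cases}
$$
*using at most $C_dT^{1/\max(d,2)}\log T$ operations per round.*

*Proof.* For a general class, let $\rho=\max(\Lambda_T,1)$ and choose $K$ as in the proof of Theorem 2. Now $D(2^{-k})\le4^k\rho^2/T$ for $k\le K$, so Lemma 3 gives $h_k\le3\cdot4^k\rho^2(\log T)/T$. Take $\lambda_k=1/K$ and $r_k=2^{k-K}$. Each of the $K$ summands in Theorem 5 is then at most $12K\rho\log T+8K\rho$.

For $\mathrm{Lip}_d$, use the tree and the implementation of Theorem 3. If $d\le2$, take $K=\lceil\frac12\log_2T\rceil$, again with $\lambda_k=1/K$ and $r_k=2^{k-K}$. Each summand is at most $CK\sqrt T$.

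If $d\ge3$, take $K=\lceil(\log_2T)/d\rceil$, write $j=K-k$, and set
$$
\lambda_k=\frac1{(j+1)(j+2)},\qquad r_k=2^{-jd/2}.
$$
The $k$th summand is at most $C_dT^{(d-1)/d}(j+1)^22^{-j(d-2)/2}$, which is summable in $j$. In all three cases the rates are nondecreasing, and $\varepsilon T$ is within the claimed bound. $\square$

### 4.2. Lower bound

The matching bound is essentially the known one for full information [HM07, RST15]. We include a short proof.

**Theorem 7.** *For every class $\mathcal F$ and every strategy with full information feedback, some sequence of contexts and of losses in $\mathcal L_0$ forces $R_T\ge\Lambda_T/100$.*

*Proof.* Use the stages of Theorem 4 with $\gamma=1/(5\sqrt n)$, and constant losses in the remaining rounds. In stage $j$, let $\pi(y)$ be the projection of $y-s(\xi_{<j})$ onto $[-\delta/2,\delta/2]$. Set $\ell_t(y)=\frac12+\zeta_t\pi(y)$, where the $\zeta_t$ are independent signs with mean $-\xi_j\gamma$.

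The policy $f_\xi$ is optimal in every stage, and an action on the wrong side of $s(\xi_{<j})$ costs at least $\gamma\delta/2$ in expectation. The divergence per round is at most $4\gamma^2/(1-\gamma^2)\le5\gamma^2$. As before, each action is on the wrong side with probability at least $1/4$. The average regret is therefore at least
$$
\frac{Dn\gamma\delta}{8}\ge\frac{\delta\sqrt{TD}}{80},\qquad\text{where } D=D(\delta)\wedge T .
$$
Choosing $\delta$ that nearly attains $\Lambda_T$ completes the proof. $\square$

For $\mathrm{Lip}_d$, apply (10) with $\delta=\frac12T^{-1/d}$ and with $\delta=\frac12$. This gives $\Lambda_T\ge\frac12\max(T^{(d-1)/d},\sqrt T)$, so the exponents in Theorem 6 are optimal.

Combining Theorems 2, 4, 6 and 7 gives the general comparison.

**Corollary 1.** *Fix any policy class and any of the families $\mathcal L_+,\mathcal L_-,\mathcal L_0$. Let $V_T^{\rm one}$ and $V_T^{\rm full}$ be the minimax regrets under one-sided and full information feedback. Then*
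$$
V_T^{\rm full}\le V_T^{\rm one}\le C\big(1+V_T^{\rm full}\big)\log^3T .
$$

## 5. Conclusion and open questions

Weighting observations by the probability of losing against a threshold makes it possible to chain under censoring at almost no cost. For Lipschitz policies, the regret exponent for reserve prices falls from $(d+1)/(d+2)$ to $d/(d+1)$, and the same rate holds for first-price bidding. For Lipschitz losses and $d\ge2$, it falls from $(d-1/3)/(d+2/3)$ to $(d-1)/d$. All of these exponents are optimal.

Three questions remain.

1. Our adversary is oblivious, as in [CGGG17]. Can a biased version of (2), in the spirit of ExpTree.P [WPR15], give the same rates with high probability against an adaptive adversary?
2. For auctions with $d=1$, our upper and lower bounds differ by a factor $\log^{3/2}T$. How much of this factor is necessary, and is any of it due to censoring?
3. The strategy for general classes is not computationally efficient. Which classes other than $\mathrm{Lip}_d$ admit a tree on which $F_t$ can be computed quickly?
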